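\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\rem}{\par\medskip\noindent\textbf{Remark.} }
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\title{Counter example to the smoothly sampled quantum inequality
in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The flat-space quantum inequality is often assumed to hold in a curved
spacetime for sampling times shorter than the curvature radius. Krasnikov
showed that in two dimensions it fails for a sharply switched average. I show
that in four dimensions it fails for \emph{every} sampling function, for both
the massless scalar and the Maxwell field. The spacetimes are static, obey the
classical energy conditions, and are arbitrarily close to Minkowski space
together with four derivatives of the metric. Yet the vacuum energy density
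along a geodesic is constant and arbitrarily negative. A related example
solves the semiclassical Einstein equations, with a negative total energy
density far below the Planck scale. Finally, for static spacetimes that are
flat near the observer, I prove a corrected inequality and find exactly how
much regularity a uniform bound requires: the fourth derivatives of the metric
must be Dini continuous.
\end{abstract}

\section{Introduction}

Let $\gamma$ be a timelike geodesic with proper time $\tau$. Let
$\rho(\omega;\tau)$ be the renormalized energy density on $\gamma$ of a free
massless field in a Hadamard state $\omega$. Fix a function $f\geq0$ with unit
integral, supported in $[0,1]$, and put
\[
\rho_f=\mathcal T^{-1}\int\rho(\omega;\tau)\,f(\tau/\mathcal T)\,\rmd\tau .
\]
The subject of this paper is the conjecture that for a suitable $f$, in every
simply connected $d$-dimensional spacetime without boundaries,
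\begin{equation}\label{eq:QI}
-\rho_f\,\mathcal T^d\lesssim1\qquad\text{whenever}\qquad
\mathcal T\lesssim\mathcal T_R\equiv
\big(\max|R_{\hat a\hat b\hat c\hat d}|\big)^{-1/2}.
\end{equation}
The curvature is taken on $\gamma$, in the observer's frame, and the implied
constants may depend on $f$. The main result is the following.

\begin{theorem}\label{th:main}
For every $K>0$ there is a smooth, static, globally hyperbolic metric on
$\mathbb R^4$ such that:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item its Cartesian components and their derivatives up to order four differ
from the Minkowski ones by less than $1/K$ everywhere;
\item it is Schwarzschild for $r\geq1$, and its Einstein tensor obeys the
dominant and the strong energy conditions;
\item it is flat in a neighbourhood of the complete geodesic
$\gamma=\{r=0\}$;
\item in the ground states of the minimally coupled massless scalar field and
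of the Maxwell field, $\rho$ is constant on $\gamma$ and less than $-K$.
\end{enumerate}
\end{theorem}

Taking $\mathcal T=1$ and $K$ large, we see that \eqref{eq:QI} is false for
$d=4$, whatever $f$ and the constants are. It remains false if the maximum is
taken over the whole spacetime, and if $\mathcal T$ must also be small compared
with the lengths set by the first two derivatives of the curvature.

Section~\ref{sec:disc} reviews the status of \eqref{eq:QI}.
Section~\ref{sec:cav} contains the estimate on which everything rests, and
section~\ref{sec:couex} the proof of Theorem~\ref{th:main}. In
section~\ref{sec:back} the back reaction is included, and in
section~\ref{sec:corr} the inequality is repaired.

The signature is $(-+++)$ and $G=c=\hbar=1$. Outside section~\ref{sec:back} the
fields are massless test fields, so a constant rescaling of the metric leaves
$\rho_f\mathcal T^4$ unchanged and can make all the lengths macroscopic. The
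letters $C$ and $c$ denote positive constants, which are absolute unless stated
otherwise.

\section{The quantum inequalities}\label{sec:disc}

For the scalar field in four-dimensional Minkowski space, Fewster and Eveson
\cite{FE} proved that
\[
\int\rho\,\vartheta^2\,\rmd\tau\geq-\frac1{16\pi^2}\int\vartheta''^2\,\rmd\tau
\]
for all real $\vartheta\in C_0^\infty$. Ford and Roman \cite{FR} proposed that
bounds of this kind remain valid in a curved spacetime at times short compared
with the curvature radius and with the distance to any boundary. Formula
\eqref{eq:QI} is this proposal as formulated by Krasnikov \cite{Kr}.

It has been used to restrict wormholes and warp drives \cite{FR,PF,ER}. In the
form given in \cite{Kr,portal} the argument runs as follows. Suppose that
$\rho$ is negative and nearly constant on a segment of length $\mathcal T_R$,
and that there
\begin{equation}\label{eq:noC}
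\max|R_{\hat a\hat b\hat c\hat d}|\approx\max|T_{\hat a\hat b}|\approx-\rho .
\end{equation}
Then \eqref{eq:QI} gives $|\rho|\lesssim\rho^2$, so the density is Planckian.

Krasnikov \cite{Kr} violated \eqref{eq:QI} in two-dimensional de Sitter space,
with $f$ the characteristic function of an interval. His state satisfies the
inequality for smooth $f$. He left that case open, noting that a proof would
exclude uniformly distributed exotic matter of moderate density. In reply
Fewster \cite{Fcom} derived the smooth version in two dimensions from the
bounds of Vollick and Flanagan \cite{Vol,Fla}. He pointed out that a gap
remained for $d>2$, which was expected to be bridged.

For $d=4$ the positive results are of three kinds.
\begin{enumerate}\renewcommand{\labelenumi}{\roman{enumi}.}
\item \emph{Difference} inequalities \cite{F00} hold in great generality, but
they leave the energy density of a reference state uncontrolled.
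\item \emph{Absolute} inequalities exist in every globally hyperbolic spacetime
\cite{FS}, and the Minkowski bound holds when the sampling takes place inside a
Minkowskian causal diamond \cite{FP}. Neither result bounds $\rho_f$ in terms
of the size of the curvature.
\item Kontou and Olum \cite{KO} obtained such a bound for the scalar field to
first order in the curvature. They assume bounds on the Ricci tensor and on its
second and third derivatives.
\end{enumerate}
Theorem~\ref{th:main} shows that some assumption beyond two derivatives of the
curvature cannot be avoided.

The mechanism is the nonlocality of vacuum polarization, which is well known to
first order in the metric \cite{Hor}. In that approximation Satz, Mazzitelli
and Alvarez \cite{SMA} found a density proportional to $M/r^5$ outside a star.
They also noted that divergences at its surface are avoided only if the
curvature has continuous second derivatives. The stress tensor inside a thin
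shell has recently been computed in \cite{ABOPT}.

The first-order term below is therefore not new. What is needed here is a bound
on the remainder that is uniform over metrics whose higher derivatives are
unbounded. I obtain one that contains no derivatives of the metric at all, by
applying the classical complementary variational principles \cite{PS} at
imaginary frequency. Bounds in a similar spirit are known for Casimir--Polder
forces \cite{VMCR}.

\section{The energy density in a cavity}\label{sec:cav}

Consider a static, globally hyperbolic spacetime $\mathbb R\times\Sigma$ with
$\rmd s^2=-N^2\rmd t^2+h$. Let us say that it has a \emph{cavity} if $\Sigma$
contains a coordinate ball $r=|x|\leq L$ in which
\[
N=1+\Phi,\qquad h_{ij}=\delta_{ij}+k_{ij},\qquad
H\equiv|\Phi|+\|k\|\leq\tfrac12 ,
\]
and $H=0$ for $r\leq a$, where $0<a\leq L/2$. No spatial symmetry is assumed,
and nothing further is assumed outside the ball. The line $\gamma=\{x=0\}$ is a
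complete geodesic with $\tau=t$.

The two fields can be treated together. Write the field strength, which is
$\rmd\phi$ for the scalar, as $F=\rmd t\wedge E+B$. Here $E$ is a $p$-form and
$B$ a $(p+1)$-form on $\Sigma$, with $p=0$ for the scalar and $p=1$ for the
Maxwell field. The energy is $\frac12(\|E\|^2+\|B\|^2)$, where
\[
\|E\|^2=\int N^{-1}|E|_h^2\,\rmd v_h,\qquad
\|B\|^2=\int N|B|_h^2\,\rmd v_h .
\]
The evolution equations are $\dot B=\rmd E$ and $\dot E=-\rmd^*B$, the adjoint
being taken with respect to these norms. In the ball the two integrands are
$E\cdot PE\,\rmd^3x$ and $B\cdot QB\,\rmd^3x$, with
\begin{equation}\label{eq:PQ}
\begin{aligned}
&\text{scalar:}&& P=N^{-1}\sqrt{\det h},\qquad Q=N\sqrt{\det h}\;h^{-1};\\
&\text{Maxwell:}&& P=Q^{-1}=N^{-1}\sqrt{\det h}\;h^{-1}.
\end{aligned}
\end{equation}
Two-forms are identified with vectors. Thus $\rmd^*=P^{-1}\delta Q$, where
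$\delta$ is the Euclidean adjoint of $\rmd$.

Let $j$ be a real test form for $E$ or for $B$. Put $S=\rmd$ in the first case,
$S=\rmd^*$ in the second, and $D=(S^*S)^{1/2}$. In the ground state the field
smeared with $j$ has the two-point function\footnote{Zero modes of the field
strength, if there are any, are set to zero.}
\begin{equation}\label{eq:W}
\langle F(j,t)F(j,t')\rangle=\tfrac12\big(j,De^{-iD(t-t')}j\big).
\end{equation}
Ground states are Hadamard \cite{SV,SVW}. I shall use two standard
consequences. First, the two-point function of any Hadamard state differs from
that of the ground state by a smooth symmetric kernel. Second, in the flat tube
$r<a$ the same is true locally of the difference from the Minkowski vacuum, and
the renormalized value of $\rho=\frac12(E^2+B^2)$ is obtained by subtracting
that vacuum. There is no renormalization ambiguity, since the ambiguous
curvature terms vanish in the tube.

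\begin{lemma}
The ground state energy density $\rho_0$ on $\gamma$ satisfies
\begin{equation}\label{eq:lem}
|\rho_0-\rho_1|\leq C\Big(L^{-4}+\int_{r<L}H^2\,\frac{\rmd^3x}{r^7}\Big),
\end{equation}
where, with $X=5\tr k-7k_{rr}$ and $k_{rr}=k_{ij}x^ix^j/r^2$,
\begin{equation}\label{eq:rho1}
\begin{aligned}
&\text{scalar:}&&
\rho_1=-\frac1{128\pi^3}\int_{r<L}(3X+32\Phi)\,\frac{\rmd^3x}{r^7};\\
&\text{Maxwell:}&&
\rho_1=\frac1{32\pi^3}\int_{r<L}(X-16\Phi)\,\frac{\rmd^3x}{r^7}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
\emph{1. Imaginary frequencies.}
Let $\eta_s\geq0$ be a smooth radial function with unit integral, supported in
$r<s\leq a/2$. Put $j_\alpha=\eta_se_\alpha$, where $e_\alpha$ runs over the
Cartesian basis forms for both $E$ and $B$. For $\kappa>0$ define
\[
q_\alpha(\kappa)=\Big(j_\alpha,\frac{D^2}{D^2+\kappa^2}\,j_\alpha\Big),
\]
and let $q^0_\alpha$ be the same quantity in Minkowski space. We have
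$\lambda=\frac2\pi\int_0^\infty\lambda^2(\lambda^2+\kappa^2)^{-1}\rmd\kappa$
for $\lambda\geq0$. Hence \eqref{eq:W} gives
\begin{equation}\label{eq:rhoq}
\rho_0=\lim_{s\to0}\frac1{2\pi}\int_0^\infty
\sum_\alpha(q_\alpha-q_\alpha^0)\,\rmd\kappa .
\end{equation}

\emph{2. A two-sided bound.}
Drop the index $\alpha$. For any $u$ in the domain of $S$ and any $w$ in the
domain of $S^*$,
\begin{equation}\label{eq:var}
2(j,S^*w)-\|S^*w\|^2-\kappa^2\|w\|^2\;\leq\;q\;\leq\;
\|j-u\|^2+\kappa^{-2}\|Su\|^2 .
\end{equation}
Indeed, the right-hand side exceeds the left-hand side by
\[
\|j-u-S^*w\|^2+\|\kappa^{-1}Su-\kappa w\|^2 .
\]
This vanishes for $u=\kappa^2(D^2+\kappa^2)^{-1}j$, $w=\kappa^{-2}Su$, and then
both sides equal $q$. Keeping one of $u,w$ at this value and varying the other
gives \eqref{eq:var}.

\emph{3. The trial fields.}
Suppose first that $j$ is a test form for $E$. In Euclidean space put
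\[
U=(\kappa^2-\nabla^2)^{-1}j,\qquad u_0=(\kappa^2+\rmd\delta)U,\qquad
w_0=\rmd U .
\]
Then $\rmd u_0=\kappa^2w_0$ and $\delta w_0=j-u_0$, so this pair gives equality
in the flat version of \eqref{eq:var}. For $r\geq s$,
\[
U=b\,Ye_\alpha,\qquad Y=\frac{e^{-\kappa r}}{4\pi r},\qquad
b=\int\eta_s\frac{\sinh\kappa r}{\kappa r}\,\rmd^3x\in[1,e^{\kappa s}] .
\]

Let $\zeta(x/L)$ be a fixed smooth cutoff, equal to $1$ for $r\leq L/2$ and
supported in $r<L$. Define $\tilde u,\tilde w$ by the same formulas as
$u_0,w_0$, with $\zeta U$ in place of $U$. We still have
$\rmd\tilde u=\kappa^2\tilde w$. Substituting $u=\tilde u$ and
$w=Q^{-1}\tilde w$ in \eqref{eq:var}, we get
\begin{align*}
q&\leq\int\big[(j-\tilde u)\cdot P(j-\tilde u)
   +\kappa^2\tilde w\cdot Q\tilde w\big]\rmd^3x,\\
q&\geq\int\big[2j\cdot\delta\tilde w-\delta\tilde w\cdot P^{-1}\delta\tilde w
   -\kappa^2\tilde w\cdot Q^{-1}\tilde w\big]\rmd^3x .
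\end{align*}
Both integrals turn into $q^0$ if we remove the cutoff and set $P=Q=1$. For
$r\geq a$ we have $j=0$ and $b^2\leq e^{\kappa r}$. So in this region the
integrands, with or without the cutoff, are bounded by a multiple of
\[
\Lambda=(\kappa+r^{-1})^4r^{-2}e^{-\kappa r},\qquad\text{where}\quad
\int_0^\infty\Lambda\,\rmd\kappa=Cr^{-7}.
\]
Subtract $q^0$, and use that $\delta w_0=-u_0$ wherever $H\neq0$. The result is
\begin{equation}\label{eq:two}
\begin{aligned}
q-q^0&\leq\int_{r<L}\big[u_0\cdot(P-1)u_0
  +\kappa^2w_0\cdot(Q-1)w_0\big]\rmd^3x+\mathcal E,\\
q-q^0&\geq\int_{r<L}\big[u_0\cdot(1-P^{-1})u_0
  +\kappa^2w_0\cdot(1-Q^{-1})w_0\big]\rmd^3x-\mathcal E,
\end{aligned}
\end{equation}
where $\mathcal E=C\int_{r>L/2}\Lambda\,\rmd^3x$ is an integral over Euclidean
space. Note that $\int_0^\infty\mathcal E\,\rmd\kappa=CL^{-4}$.

If $j$ is a test form for $B$, interchange $\rmd$ and $\delta$ in the
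definitions of $u_0,w_0,\tilde u,\tilde w$, and substitute
$u=Q^{-1}\tilde u$, $w=\tilde w$. This gives \eqref{eq:two} again, with
$(P,Q)$ replaced by $(Q^{-1},P^{-1})$.

In particular, for all $s\leq a/2$,
\begin{equation}\label{eq:Delta}
\sum_\alpha|q_\alpha-q^0_\alpha|\leq\Delta(\kappa),\qquad
\int_0^\infty\!\Delta\,\rmd\kappa\leq CJ,\qquad
J\equiv L^{-4}+\int_{r<L}H\,\frac{\rmd^3x}{r^7},
\end{equation}
where $\Delta=C\int_{r<L}H\Lambda\,\rmd^3x+C\mathcal E$ does not depend on $s$.

\emph{4. Integration over $\kappa$.}
By dominated convergence we may insert \eqref{eq:two} in \eqref{eq:rhoq} and
set $b=1$. Let $z=\kappa r$, let $\Pi$ be the projector on the radial
direction, and let $\Pi'=1-\Pi$. Then
\[
\partial_rY=-(1+z)\,Y/r,\qquad
\nabla\nabla Y=\big[(z^2+2z+2)\Pi-(1+z)\Pi'\big]Y/r^2 .
\]
The fields $u_0$ are $\kappa^2Y$ for the scalar $E$, $(\nabla\nabla Y)e_\alpha$
for the scalar $B$, and $(\kappa^2Y-\nabla\nabla Y)e_\alpha$ for the Maxwell
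$E$ or $B$. Up to sign, the corresponding $w_0$ are $\nabla Y$,
$e_\alpha\cdot\nabla Y$ and $\nabla Y\times e_\alpha$. Summing over $e_\alpha$
we find, in units of $Y^2/r^4$:
\[
\begin{array}{l|c|c}
 &\sum u_0\otimes u_0&\kappa^2\sum w_0\otimes w_0\\ \hline
\text{scalar }E&z^4&z^2(1+z)^2\,\Pi\\
\text{scalar }B&(z^2+2z+2)^2\Pi+(1+z)^2\Pi'&z^2(1+z)^2\\
\text{Maxwell }E\text{ or }B&4(1+z)^2\Pi+(z^2+z+1)^2\Pi'&z^2(1+z)^2\,\Pi'
\end{array}
\]
Since $\int_0^\infty z^ne^{-2z}\rmd z=n!/2^{n+1}$, the integrals of these rows
over $\kappa$ are $(16\pi^2r^7)^{-1}$ times
\[
\big(\tfrac34,\ \tfrac74\Pi\big),\qquad
\big(\tfrac{33}4\Pi+\tfrac54\Pi',\ \tfrac74\big),\qquad
\big(5\Pi+\tfrac{13}4\Pi',\ \tfrac74\Pi'\big).
\]

Both $P-1$ and $1-P^{-1}$ equal $P_1+O(H^2)$, where $P_1$ is linear in $\Phi$
and $k$, and likewise for $Q$. So the two bounds in \eqref{eq:two} agree to
first order. This proves \eqref{eq:lem} with
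$\rho_1=(32\pi^3)^{-1}\int Vr^{-7}\rmd^3x$, where $V$ is found from
\eqref{eq:PQ}. For the scalar field, $P_1=\frac12\tr k-\Phi$ and
$Q_1=\frac12\tr k+\Phi-k$, so
\[
V=-P_1-\tr\big[Q_1(\tfrac{13}2\Pi+\tfrac54\Pi')\big]=-\tfrac14(3X+32\Phi).
\]
For the Maxwell field, $P_1=-Q_1=\frac12\tr k-\Phi-k$, so
\[
V=2\tr\big[P_1(5\Pi+\tfrac32\Pi')\big]=X-16\Phi .\qedhere
\]
\end{proof}

\rem As a check, let $L\to\infty$ in the weak field of a body with density
$\mu$ and principal pressures $p_i$. The linearized Einstein equations are
$\nabla^2\Phi=4\pi(\mu+\sum p_i)$ and
$\partial_i\partial_jk_{ij}-\nabla^2\tr k=16\pi\mu$. Multiplying them by
$r^{-5}$ and integrating by parts turns \eqref{eq:rho1} into
\begin{equation}\label{eq:lin}
\frac1{40\pi^2}\int\Big(\mu-2\sum p_i\Big)\frac{\rmd^3x}{r^5}
\qquad\text{and}\qquad
-\frac1{10\pi^2}\int\Big(2\mu+\sum p_i\Big)\frac{\rmd^3x}{r^5}
\end{equation}
respectively. For $p_i=0$ the first expression agrees with equation (16) of
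\cite{SMA}.

\section{The counter example}\label{sec:couex}

The idea is to let the curvature grow as $r^2$ away from the observer. Its
second derivatives then stay bounded, while every octave in $r$ contributes the
same amount to \eqref{eq:rho1}. A pressure is included because, by
\eqref{eq:lin}, dust would give the scalar field a positive energy.

Fix a smooth nondecreasing function $\chi(y)$ which vanishes for $y\leq1$,
equals $e^{-1/(y-1)}$ just above $y=1$, and equals $1$ for $y\geq2$. For
$a<1/64$ put
\[
\psi(r)=\chi(r/2a)-\chi(4r),\qquad
\tilde\psi(r)=\chi(r/a)-\chi(r/4a)+\chi(8r)-\chi(2r).
\]
Both functions are nonnegative and supported in $[a,1]$. On $[8a,1/8]$ we have
$\psi=1$ and $\tilde\psi=0$. Also $\tilde\psi=1$ wherever $\psi'\neq0$, so that
$|r\psi'|\leq A\tilde\psi$ with $A=2\max\chi'$. For small $\epsilon>0$ set
\[
\mu=\epsilon r^2(3\psi+A\tilde\psi),\qquad p_r=\epsilon r^2\psi ,
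\]
and consider the metric
\begin{gather}\label{eq:met}
\rmd s^2=-N^2\rmd t^2+\frac{\rmd r^2}{1-2m/r}+r^2\rmd\Omega^2,\\
m'=4\pi r^2\mu,\qquad \frac{N'}N=\frac{m+4\pi r^3p_r}{r(r-2m)},\qquad
m(0)=0,\quad N(0)=1.\notag
\end{gather}
It is flat for $r\leq a$, which is (iii). For $r\geq1$ it is Schwarzschild,
with mass $O(\epsilon)$. In Cartesian coordinates $k=2m(r-2m)^{-1}\Pi$.

All the derivatives $(r\partial_r)^n\psi$ and $(r\partial_r)^n\tilde\psi$ are
bounded uniformly in $a$. Therefore
\begin{equation}\label{eq:symb}
|\partial^n\Phi|+|\partial^nk|\leq C\epsilon\,r^{4-n}
\qquad(r\leq1,\ n\leq4).
\end{equation}
This gives (i) once $\epsilon$ is small enough, \emph{independently of $a$}.
Global hyperbolicity follows, since $N^{-2}h$ is complete.

By the Einstein equations, the source of \eqref{eq:met} has density $\mu$,
radial pressure $p_r$ and tangential pressure
\[
p_\perp=p_r+\frac r2\Big[p_r'+(\mu+p_r)\frac{N'}N\Big]
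=\epsilon r^2\big(2\psi+\tfrac12r\psi'\big)+\pi_\perp,\qquad
0\leq\pi_\perp\leq C\epsilon\mu .
\]
Hence $0\leq p_r\leq\mu/3$ and $|p_\perp|\leq(\frac23+C\epsilon)\mu\leq\mu$.
Moreover,
\[
\mu+p_r+2p_\perp\geq\epsilon r^2(8\psi+A\tilde\psi+r\psi')\geq0 .
\]
This proves (ii).

Now apply the Lemma with $L=1$. By \eqref{eq:symb} the right-hand side of
\eqref{eq:lem} is bounded uniformly in $a$. So are the contributions to
\eqref{eq:rho1} from $r<8a$ and from $r>1/8$. In the remaining range
$m=\frac{12\pi}5\epsilon r^5+O(\epsilon a^5)$, and therefore
\[
k_{rr}=\tfrac{24\pi}5\epsilon r^4,\qquad
\Phi=\tfrac{8\pi}5\epsilon r^4,\qquad X=-2k_{rr},
\]
up to terms $O(\epsilon a^4+\epsilon^2r^8)$. These terms again contribute a
bounded amount. We are left with
\begin{equation}\label{eq:log}
\rho_0^{\rm scalar}=-\frac{7\epsilon}{10\pi}\ln\frac1a+O(1),\qquad
\rho_0^{\rm Maxwell}=-\frac{22\epsilon}{5\pi}\ln\frac1a+O(1).
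\end{equation}
Keeping $\epsilon$ fixed and taking $a$ small, we obtain (iv).
Theorem~\ref{th:main} is proved.

\rem The growth in \eqref{eq:log} is only logarithmic because two derivatives
of the curvature were kept small. If only the curvature itself must be small,
one shell suffices. In \eqref{eq:met} take $p_r=0$ and $\mu$ of a fixed shape,
with radius $r_0$ and mass $M\ll r_0$. By the Lemma and \eqref{eq:lin}, the
Maxwell field has $\rho_0\sim-M/r_0^5$, while the curvature is everywhere
$O(M/r_0^3)$. So \eqref{eq:QI} is violated by a factor proportional to $r_0/M$.
This ratio is about $10^{26}$ for a kilogram spread over ten centimetres. The
shell is assumed to act on the field only through gravity.

\rem For the scalar field the conjecture fails in every dimension $d\geq3$.
Steps 1--3 of the Lemma go through with $Y$ the Yukawa potential in $d-1$
dimensions, and with $r^{1-2d}$, $L^{-d}$ in place of $r^{-7}$, $L^{-4}$. For
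$k=0$ they give
\[
\rho_1=-\frac1{2\pi}\int\Phi\int_0^\infty
\big(\kappa^4Y^2-2\kappa^2|\nabla Y|^2+|\nabla\nabla Y|^2\big)
\,\rmd\kappa\,\rmd^{d-1}x .
\]
Now $Y$ is the Fourier transform in Euclidean time $t$ of a multiple of
$(t^2+r^2)^{1-d/2}$. By Plancherel's theorem, with $t=r\cot\theta$, the inner
integral is a positive multiple of $r^{1-2d}$ times
\[
\int_0^\pi\big[d(d-1)-4d^2\cos^2\theta\sin^2\theta\big]
\sin^{2d-2}\theta\,\rmd\theta
=\frac{d^2(d-2)}{d+1}\int_0^\pi\sin^{2d-2}\theta\,\rmd\theta .
\]
So $\Phi=\epsilon r^d\psi$, which is small in $C^d$, gives
$\rho_0\leq C-c\,\epsilon\ln(1/a)$ with constants depending on $d$. No energy
condition is claimed for this metric. The coefficient vanishes at $d=2$, in
accordance with \cite{Fcom}.

\section{The back reaction}\label{sec:back}

So far the curvature on $\gamma$ has been zero, so \eqref{eq:noC} did not hold.
One might hope that \eqref{eq:QI} is restored when the field gravitates. As in
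\cite{portal}, consider the equations
\begin{equation}\label{eq:SCE}
G_{ab}=8\pi\big(T^{\rm cl}_{ab}+\langle T_{ab}\rangle\big),
\end{equation}
in which the classical matter is restricted only by an energy condition.

\begin{theorem}\label{th:back}
There are a constant $\rho_*>0$ and, for all large $\ell$, static metrics on
$\mathbb R\times S^3$ with curvature $O(\ell^{-2})$ which solve \eqref{eq:SCE}.
Here $\langle T_{ab}\rangle$ is the stress tensor of the Maxwell ground state,
and $T^{\rm cl}_{ab}$ obeys the dominant energy condition everywhere. At all
points of a complete timelike geodesic,
\[
\rho=-\frac{\rho_*+o(1)}{\ell^4},\qquad
\frac{G_{\hat0\hat0}}{8\pi}=-\frac{\rho_*}{4\ell^4},\qquad
\max|R_{\hat a\hat b\hat c\hat d}|=\frac{2\pi\rho_*}{3\ell^4}.
\]
\end{theorem}

Thus all the premises of the argument in section~\ref{sec:disc} are met, and
even the total energy density is negative. Yet that density is arbitrarily far
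below the Planck scale.

\begin{proof}
Start from the Einstein static universe of unit radius and flatten a small spot
in it. That is, on one hemisphere put
\[
g^0=-\rmd t^2+\frac{\rmd r^2}{1-\chi_ar^2}+r^2\rmd\Omega^2,\qquad
\chi_a=\chi(r/a),
\]
and leave the other hemisphere round, with $\chi_a=1$ there. Apply the Lemma
with $L=1/2$. We have $\Phi=0$ and $X=-2k_{rr}\leq-2\chi_ar^2$, and also
$H\leq2\chi_ar^2$. Hence $\rho_0\leq-c\,a^{-2}+C\ln(1/a)$. Fix $a$ so small
that $\rho_0\equiv-\rho_*$ is negative. From now on constants may depend on
$a$.

By symmetry, all the symmetric tensors below are diagonal in the static
orthonormal frame of $g^0$. For such a tensor define
\[
\mathfrak m(Z)=Z_{\hat0\hat0}-\max_i|Z_{\hat\imath\hat\imath}| .
\]
This function is superadditive. The dominant energy condition is
$\mathfrak m\geq0$, both for $g^0$ and for any metric conformal to it. The
time, radial and tangential components of the Einstein tensor $G^0$ of $g^0$
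are
\[
3\chi_a+r\chi_a',\qquad-\chi_a,\qquad-\chi_a-\tfrac12r\chi_a' ,
\]
so $\mathfrak m(G^0)\geq2\chi_a$. The ground state stress tensor $T^0$ of $g^0$
is smooth. At $r=0$ it is isotropic and traceless, and so equals
$-\rho_*\,\mathrm{diag}(1,\frac13,\frac13,\frac13)$.

The required metrics are
\[
g^\ell=e^{2\sigma}g^0,\qquad\sigma=\ln\ell+\ell^{-2}v ,
\]
where $v$ is a smooth spherically symmetric function on $S^3$ with
\[
v=\tfrac\pi6\rho_*r^2-\tfrac14A'r^4\qquad\text{for }r\leq a,
\]
and the constant $A'$ is chosen below. Their Einstein tensor is
$G^0+\ell^{-2}G^1+O(\ell^{-4})$, with
$G^1_{ab}=2g^0_{ab}\Box v-2\nabla_a\nabla_bv$. For $r\leq a$,
\[
G^1=\tfrac{2\pi}3\rho_*\,\mathrm{diag}(-3,2,2,2)
+A'r^2\,\mathrm{diag}(10,-4,-8,-8).
\]
Put $\Theta=G^1-8\pi T^0$. At the centre
$\Theta=\pi\rho_*\,\mathrm{diag}(6,4,4,4)$, so $\mathfrak m(\Theta)>0$ there.
The term containing $A'$ has $\mathfrak m=2A'r^2$. We can therefore fix $A'$ so
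large that $\mathfrak m(\Theta)>0$ on the whole ball $r\leq a$.

The Maxwell field is conformally invariant, and a static conformal factor maps
the ground state to the ground state. The renormalized stress tensor transforms
by the local law \cite{Page,BO}
\[
\langle T_{ab}\rangle_{e^{2\sigma}g^0}
=e^{-2\sigma}\big(T^0_{ab}+c_0\,\sigma\mathcal B_{ab}+Z_{ab}\big).
\]
Here $\mathcal B$ is the Bach tensor of $g^0$ and $c_0$ is a constant. The
tensor $Z$ is a polynomial without constant term in
$\nabla\sigma,\dots,\nabla^4\sigma$, with smooth coefficients. The law has this
form for any choice of the coefficients of the ambiguous curvature-squared
terms. Thus \eqref{eq:SCE} holds with the conserved tensor
\[
8\pi T^{\rm cl}=G^0+\ell^{-2}\Theta-8\pi c_0\,\ell^{-2}\ln\ell\;\mathcal B
+O(\ell^{-4}\ln\ell).
\]
The error is uniform because $S^3$ is compact.

The tensor $\mathcal B$ vanishes for $r\leq a$. Just outside this ball it is
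bounded by a multiple of $\chi_a$ and its first three derivatives. By the
choice of $\chi$, it follows that $|\mathcal B|\leq C\sqrt{\chi_a}$ everywhere.
Using $C\ell^{-2}\ln\ell\,\sqrt{\chi_a}\leq\chi_a+C^2\ell^{-4}\ln^2\ell$, we
get
\[
8\pi\,\mathfrak m(T^{\rm cl})\geq\chi_a+\ell^{-2}\,\mathfrak m(\Theta)
-O(\ell^{-4}\ln^2\ell).
\]
In a neighbourhood of the ball $r\leq a$ the function $\mathfrak m(\Theta)$ has
a positive lower bound, and outside that neighbourhood $\chi_a$ has one. So
$\mathfrak m(T^{\rm cl})>0$ everywhere for large $\ell$.

Finally, $v$ and $\nabla v$ vanish at $r=0$, so this line is a geodesic. On it
the orthonormal components of the Einstein tensor of $g^\ell$ are
$\ell^{-4}G^1(0)$, and the Weyl tensor vanishes. Together with the
transformation law this gives the stated values.
\end{proof}

\section{The corrected inequality}\label{sec:corr}

The estimate \eqref{eq:Delta} also shows what should replace the curvature
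radius. It is the length $J^{-1/4}$.

\begin{theorem}\label{th:corr}
(a) In every static spacetime with a cavity, for either field, every Hadamard
state and every real $\vartheta\in C_0^\infty(\mathbb R)$,
\begin{equation}\label{eq:new}
\int_\gamma\rho\,\vartheta^2\,\rmd\tau\geq
-C\int\big(\vartheta''^2+J\vartheta^2\big)\rmd\tau .
\end{equation}
(b) Let $\varpi$ be a concave modulus of continuity. Consider all static
spacetimes with a cavity, with $L=1$ and any $a$, in which the fourth
derivatives of $\Phi$ and $k_{ij}$ have modulus of continuity $\varpi$. Fix
$\vartheta\neq0$. The left-hand side of \eqref{eq:new} is bounded below,
uniformly in the spacetime and the state, if and only if
\[
\int_0^1\varpi(r)\,\frac{\rmd r}r<\infty .
\]
\end{theorem}

\begin{proof}
(a) We start with the positivity argument of \cite{FE,F00}. Put
\[
W_\omega(t,t')=\sum_\alpha\langle F(j_\alpha,t)F(j_\alpha,t')\rangle_\omega .
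\]
By \eqref{eq:W} the ground state has
$W_0=\frac12\int\lambda e^{-i\lambda(t-t')}\rmd n_s(\lambda)$, where $n_s$ is
the sum of the spectral measures of $D$ in the vectors $j_\alpha$. The kernel
$W_\omega-W_0$ is smooth and symmetric, and $W_\omega$ is of positive type.
With $\vartheta_\xi=\vartheta e^{i\xi t}$ it follows that
\begin{equation}\label{eq:diff}
\begin{aligned}
\frac12\int\vartheta^2\,(W_\omega-W_0)(t,t)\,\rmd t
&=\frac1{2\pi}\int_0^\infty
(W_\omega-W_0)(\overline{\vartheta_\xi},\vartheta_\xi)\,\rmd\xi\\
&\geq-\frac1{4\pi}\int_0^\infty|\hat\vartheta(\nu)|^2M_s(\nu)\,\rmd\nu ,
\end{aligned}
\end{equation}
where $M_s(\nu)=\int_0^\nu\lambda\,\rmd n_s(\lambda)$.

To estimate $M_s$, use the nonnegative function
\[
\Psi(y)=\frac{y^2}{(y^2+1)(y^2+2)(y^2+3)}
=\frac12\,\frac{y^2}{y^2+1}-\frac{y^2}{y^2+2}+\frac12\,\frac{y^2}{y^2+3}.
\]
The integral $\int\Psi(\lambda/\kappa)\,\rmd n_s$ is a linear combination of
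the values of $\sum_\alpha q_\alpha$ at $\kappa$, $\sqrt2\kappa$ and
$\sqrt3\kappa$. In Minkowski space $\rmd n_s\leq C\lambda^2\rmd\lambda$ for
$\lambda>0$. Therefore \eqref{eq:Delta} gives
\[
\int\Psi(\lambda/\kappa)\,\rmd n_s(\lambda)\leq
C\kappa^3+\Delta(\kappa)+\Delta(\sqrt2\kappa)+\Delta(\sqrt3\kappa).
\]
Integrate this over $0<\kappa<\nu$. For $\lambda\leq\nu$ we have
\[
\int_0^\nu\Psi(\lambda/\kappa)\,\rmd\kappa\geq
\int_0^\lambda\Psi(\lambda/\kappa)\,\rmd\kappa=c\lambda ,
\]
so $M_s(\nu)\leq C(\nu^4+J)$ uniformly in $s$.

As $s\to0$ the left-hand side of \eqref{eq:diff} tends to
$\int\vartheta^2(\rho-\rho_0)\,\rmd t$. By \eqref{eq:rhoq} and
\eqref{eq:Delta}, $|\rho_0|\leq CJ$. This proves \eqref{eq:new}.

(b) The functions $\Phi$ and $k$ vanish near the origin, so Taylor's formula
gives $H\leq Cr^4\varpi(r)$. Hence $J\leq C+C\int_0^1\varpi\,\rmd r/r$, and
sufficiency follows from (a).

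For necessity take a smooth, nonzero $\beta\geq0$ supported in $(1,2)$. On
$\mathbb R^4$ put $k=0$ and
\[
\Phi=\epsilon\sum_{n=1}^{n_0}2^{-4n}\,\varpi(2^{-n})\,\beta(2^nr).
\]
The terms have disjoint supports. So $|\partial^4\Phi|\leq C\epsilon\varpi(r)$
and $|\partial^5\Phi|\leq C\epsilon\varpi(r)/r$. To compare $\partial^4\Phi$ at
points $x$ and $y$, use the first bound if $|x-y|\geq|x|/2$ and the second
otherwise. Since $\varpi(r)/r$ is nonincreasing, the difference is at most
$C\epsilon\varpi(|x-y|)$ in both cases. The metric therefore belongs to our
class for a small $\epsilon$ independent of $n_0$.

For both fields the Lemma gives
\[
\rho_0\leq C-c\,\epsilon\sum_{n=1}^{n_0}\varpi(2^{-n}).
\]
If the integral diverges, this tends to $-\infty$ as $n_0\to\infty$.
\end{proof}

In particular, for $f=\vartheta^2$ the inequality
$-\rho_f\mathcal T^4\lesssim1$ does hold when $\mathcal T\lesssim J^{-1/4}$.
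This time scale cannot be improved in general, since in the last example
$\rho_0\leq-cJ$ once $J$ is large.

\section{Conclusions}

In two dimensions the violation of \eqref{eq:QI} found in \cite{Kr} disappears
when the sampling is made smooth. In four dimensions no choice of sampling
helps. The inequality fails for the vacuum of the electromagnetic field, in
arbitrarily weak gravitational fields produced by matter that obeys the energy
conditions. It also fails when the back reaction is included. Consequently,
relation \eqref{eq:noC} does not force a steady negative energy density to be
Planckian. For a static observer in a flat region, the negative energy is
limited instead by the integral $J$. The curvature and its first two
derivatives just fail to control that integral.

These results have limits. No wormhole or warp drive has been constructed, and
the examples contain widely separated length scales, a possibility that Ford
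and Roman allowed for. Theorem~\ref{th:corr} covers only static spacetimes that
are flat near the observer. Finally, the examples of
Theorems~\ref{th:main} and~\ref{th:back} contain matter, so they do not decide
whether \eqref{eq:QI} holds in Ricci-flat spacetimes close to Minkowski space.

\end{document}
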